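# A short proof of integral Schur–Weyl duality for partition algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bowman, Doty and Martin proved that the symmetric group and the partition algebra satisfy Schur–Weyl duality on tensor space over every commutative ring, and likewise for the half partition algebra. We give a short, self-contained proof of both statements. From a matrix commuting with the partition algebra, we subtract multiples of permutations in decreasing lexicographic order until nothing is left. The same argument gives Doty's basis of the centraliser.

## 1. Introduction

Let $\Bbbk$ be a commutative ring, let $n\ge1$ and $r\ge0$, and write $[n]=\{1,\dots,n\}$. Let $V$ be the free $\Bbbk$-module with basis $v_1,\dots,v_n$. A permutation $w\in S_n$ acts diagonally on $V^{\otimes r}$, by an operator that we call $P_w$. We treat two cases together.

* **Ordinary case.** Here $m=n$, and $\mathcal P$ is the partition algebra $\mathcal P_r(n)$, acting on $V^{\otimes r}$.
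* **Half case.** Here $m=n-1$, and $\mathcal P$ is the half partition algebra $\mathcal P_{r+1/2}(n)$, acting on $V^{\otimes r}\cong V^{\otimes r}\otimes v_n$.

In both cases $G=S_m\subseteq S_n$. The action of $\mathcal P$ is recalled in Section 2.

**Theorem.** *In both cases, over every commutative ring $\Bbbk$:*

1. *$\operatorname{End}_G(V^{\otimes r})$ is the image of $\mathcal P^{\mathrm{op}}$.*
2. *$\operatorname{End}_{\mathcal P}(V^{\otimes r})$ is the image of $\Bbbk G$.*
3. *The operators $P_w$, for those $w\in G$ that are increasing on some subset of $[m]$ of size at least $m-r$, form a basis of $\operatorname{End}_{\mathcal P}(V^{\otimes r})$.*

Parts 1 and 2 together are the main theorem of Bowman, Doty and Martin [BDM1].

**Previous work.** Over $\mathbb C$ the duality goes back to the work of Jones [J] and P. Martin [M]; see Halverson and Ram [HR]. Their argument for part 1 works over any ring. The difficulty is part 2, because semisimplicity is no longer available. The case $r=1$ is due to Gibson [Gi]. I know of two proofs in general.

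* The original proof [BDM1] establishes four extension and decomposition properties of invariant matrices by an interleaved double induction on $n$ and $r$.
* Donkin's proof [Don] establishes double centraliser properties for tilting modules of Schur algebras over fields. It transfers them by the Schur functor, and then reaches arbitrary rings by localisation and base change. It also covers other Young permutation modules and Hecke algebras, which we do not consider.

Doty [Dot] showed that the operators in part 3 form a basis of the image of $\Bbbk G$, using Kazhdan–Lusztig bases. Grinberg [Gr] gave an elementary treatment of this basis and of the kernel of the action. These results describe the image, and part 2 is needed to identify the image with the centraliser. Taking parts 2 and 3 as known, Bowman, Doty and Martin [BDM2] showed that coordinates in Doty's basis can be found from a unitriangular system, by matching each basis element $w$ with a matrix position to which $w$ is the shortest contributing permutation.

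**What is new.** The statements are known, and the contribution is the proof of parts 2 and 3 in Section 3. We show directly that a triangular elimination of the kind in [BDM2] reduces every matrix in the centraliser to zero. This takes a single lemma, proved from one entry of a commutation relation and the fact that a union of two increasing sequences contains no decreasing triple. The proof uses no induction on $n$ or $r$, no representation theory, no tableaux, no change of rings and no cited result.

## 2. Orbit matrices

This section is the standard proof of part 1 (see [HR, Theorem 3.6]), included for completeness.

Put $X=[n]^r$. The tensors $v_{a_1}\otimes\dots\otimes v_{a_r}$, for $a\in X$, form a basis of $V^{\otimes r}$. We regard endomorphisms as matrices with entries $A(a,b)$, and call $(a,b)\in X\times X$ a *position*. Thus $P_w(a,b)$ is $1$ if $a=wb$, and $0$ otherwise.

A matrix commutes with $G$ exactly when it is constant on each $G$-orbit of positions. So $\operatorname{End}_G(V^{\otimes r})$ is spanned by the indicator matrices of these orbits, which we call *orbit matrices*.

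The algebra $\mathcal P_r(n)$ has a basis indexed by the set partitions $d$ of the vertex set $\{1,\dots,r,1',\dots,r'\}$. For $\mathcal P_{r+1/2}(n)$ there is one further vertex $*$, standing for the two vertices $r+1$ and $(r+1)'$, which always lie in the same block. A position $(a,b)$ labels the vertices by
$$i\mapsto b_i,\qquad i'\mapsto a_i,\qquad *\mapsto n .$$
By definition, $d$ acts by the matrix $D_d$ whose $(a,b)$ entry is $1$ if this labelling is constant on each block of $d$, and $0$ otherwise.

Let $E_d$ be the indicator matrix of the positions for which the classes of equally labelled vertices are exactly the blocks of $d$. Two positions give the same classes if and only if they lie in the same $G$-orbit. Hence the nonzero $E_d$ are the orbit matrices. Moreover
$$D_d=E_d+\sum_{d'\text{ strictly coarser than }d}E_{d'} .$$
This system is unitriangular, so the $D_d$ and the $E_d$ have the same span. This proves part 1.

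Consequently $\mathcal C=\operatorname{End}_{\mathcal P}(V^{\otimes r})$ is the set of matrices that commute with all orbit matrices. It contains every $P_w$.

## 3. Proof of parts 2 and 3

For $a\in X$ put
$$F(a)=[m]\setminus\{a_1,\dots,a_r\}.$$
The stabiliser $G_a$ consists of the permutations that move only points of $F(a)$. We have $|F(a)|\ge m-r$. Conversely, every $K\subseteq[m]$ with $|K|\ge m-r$ contains some $F(c)$: choose $c\in X$ whose entries include all of $[m]\setminus K$.

Order $G$ lexicographically by the words $w(1)\cdots w(m)$. The *level* of a position $(a,b)$ is the least $w\in G$ with $a=wb$, if there is one. The permutations that take $a$ to $wa$ are obtained from $w$ by rearranging its values on $F(a)$, and the increasing arrangement is the least. Therefore

$$\text{the positions of level }w\text{ are the }(wa,a)\text{ with }w\text{ increasing on }F(a). \tag{1}$$

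**Lemma.** *Let $w\in G$. If $A\in\mathcal C$ vanishes at all positions of level greater than $w$, then $A$ is constant on the positions of level $w$.*

*Proof.* Write $f(a)=A(wa,a)$. An *inversion* in a set $U\subseteq[m]$ is a pair $(x,y)$ of points of $U$ with $x<y$ and $w(x)>w(y)$.

**Step 1.** *If every inversion $(x,y)$ in $F(a)\cup F(b)$ has $x\notin F(a)$ and $y\notin F(b)$, then $f(a)=f(b)$.*

We first check that $w$ is the least element of $wG_bG_a$. Let $g=\sigma\tau\ne1$ with $\sigma\in G_b$ and $\tau\in G_a$. Let $x$ be the smallest point moved by $g$, and put $y=g(x)$. Then $x<y$, and both points lie in $F(a)\cup F(b)$. If $x\notin F(a)$, then $y=\sigma(x)\neq x$, so $y\in F(b)$. By the hypothesis, $(x,y)$ is therefore not an inversion. So $wg$ agrees with $w$ before $x$, and $wg(x)=w(y)>w(x)$. Hence $wg>w$.

Now let $E$ be the indicator matrix of the orbit of $(b,a)$. Then $E(wb,z)=1$ exactly when $z\in wG_ba$, and $E(z,a)=1$ exactly when $z\in G_ab$. So the $(wb,a)$ entry of the equation $EA=AE$ reads
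$$\sum_{a'\in G_ba}A(wa',a)=\sum_{b'\in G_ab}A(wb,b'). \tag{2}$$
For $a'=\sigma a$ with $\sigma\in G_b$, the permutations taking $a$ to $wa'$ form the set $w\sigma G_a$. For $b'=\tau b$ with $\tau\in G_a$, those taking $b'$ to $wb$ form the set $wG_b\tau^{-1}$. Both sets lie in $wG_bG_a$, so every position in (2) has level at least $w$. The level can equal $w$ only for $a'=a$ on the left and $b'=b$ on the right. All other terms vanish, and (2) becomes $f(a)=f(b)$.

**Step 2.** *If $w$ is increasing on both $I=F(a)$ and $J=F(b)$, then $f(a)=f(b)$.*

Put $U=I\cup J$. Let $L$ be the set of left ends $x$, and $R$ the set of right ends $y$, of the inversions $(x,y)$ in $U$. No inversion lies within $I$ or within $J$, so $L$ and $R$ avoid $I\cap J$. They are also disjoint: a common point would be the middle of a decreasing triple in $U$, and two points of that triple would both lie in $I$ or both lie in $J$. Hence
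$$|U\setminus L|+|U\setminus R|\ \ge\ |U|+|I\cap J|\ =\ |I|+|J|\ \ge\ 2(m-r).$$
So one of $U\setminus L$ and $U\setminus R$ has size at least $m-r$, and contains some $F(c)$.

Suppose $F(c)\subseteq U\setminus L$. An inversion $(x,y)$ in $F(c)\cup I$ has $x\notin F(c)$, so $x\in I$, and so $y\notin I$. Thus Step 1 applies to the pair $(c,a)$, and likewise to $(c,b)$.

Suppose $F(c)\subseteq U\setminus R$. An inversion $(x,y)$ in $I\cup F(c)$ has $y\notin F(c)$, so $y\in I$, and so $x\notin I$. Thus Step 1 applies to the pair $(a,c)$, and likewise to $(b,c)$.

In either case $f(a)=f(c)=f(b)$. By (1), this proves the lemma. $\square$

Let $B\subseteq G$ be the set of permutations that occur as levels. By (1) and the first paragraph of this section, $B$ is the set of permutations in part 3. Parts 2 and 3 both follow once we show that $\{P_w:w\in B\}$ is a basis of $\mathcal C$. By the definition of level,

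$$P_w\text{ is }1\text{ at every position of level }w\text{, and }0\text{ at every position of greater level.} \tag{3}$$

*Spanning.* Every $A\in\mathcal C$ vanishes at the positions $(a,b)$ that have no level, that is, those with $a\notin Gb$. Indeed, the orbit matrix $E$ of $(b,b)$ is the diagonal projection onto the coordinates in $Gb$, so
$$A(a,b)=(AE)(a,b)=(EA)(a,b)=0.$$

Now take $A\in\mathcal C$ and run through $B$ in decreasing order. Suppose that on reaching $w$ the current matrix lies in $\mathcal C$ and vanishes at all positions of level greater than $w$; this holds at the start. By the Lemma it takes a single value $\lambda_w$ on the positions of level $w$. Subtract $\lambda_wP_w$. The result lies in $\mathcal C$, and by (3) it vanishes at all positions of level at least $w$. At the end we have a matrix in $\mathcal C$ that vanishes at every position with a level, and is therefore zero. Thus $A=\sum_{w\in B}\lambda_wP_w$.

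*Independence.* Given a combination $\sum_{u\in B}\lambda_uP_u$ with some nonzero coefficient, let $w$ be greatest with $\lambda_w\ne0$. By (3), the combination has entry $\lambda_w$ at any position of level $w$, so it is nonzero.

This completes the proof of the Theorem. $\blacksquare$

## 4. Remarks

**An example of Step 1.** Take $m=n=3$, $r=1$ and $w=213$. The positions of level $w$ are $(2,1)$ and $(1,2)$. With $a=1$ and $b=2$, equation (2) is
$$A(2,1)+A(3,1)=A(1,2)+A(1,3),$$
which says that the first column and the first row have the same sum. The positions $(3,1)$ and $(1,3)$ have the greater levels $312$ and $231$. Once they have been cleared, $A(2,1)=A(1,2)$.

**An example of Step 2.** Take $m=n=4$, $r=2$ and $w=2143$, with $I=\{1,4\}$ and $J=\{2,3\}$. The inversion $(1,2)$ runs from $I$ to $J$, and the inversion $(3,4)$ runs from $J$ to $I$. So Step 1 does not apply to this pair in either order. Step 2 compares both sets with $U\setminus L=\{2,4\}$.

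**Related ideas.** Subtracting permutation matrices one at a time is familiar from the usual proof of Birkhoff's theorem on doubly stochastic matrices. The triangularity (3) is the lexicographic version of the one in [BDM2]. The sums in (2) were suggested by the "injection relations" that Rhoades [R, §3.1] uses in his Gröbner-basis study of the locus of permutation matrices.
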